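\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\Tow}{\operatorname{Tow}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\phb}{\overline{\phi}}
\newcommand{\lm}{\lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\Sgi}{\Sigma^\infty}
\newcommand{\Omi}{\Omega^\infty}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
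\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\Smash}{\wedge}
\renewcommand{\:}{\colon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Total height and equivariant Bousfield--Kuhn functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Fix a finite group $G$ and a set of chromatic primes attached to
 abelian subgroups of $G$.  We determine exactly when the
 corresponding telescopic localisation of a genuine $G$-spectrum is a
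 functor of its zeroth $G$-space: the heights must be positive, and
 the degree of multiplication by $p$ on the associated equivariant
 formal groups must be constant under specialisation.  The resulting
 Bousfield--Kuhn functors see several heights at once, together with
 the maps that glue them.  We compute their geometric fixed points,
 and show that periodic $G$-spaces are monadic over periodic
 $G$-spectra.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Fix a finite group $G$ and a prime $p$.  For abelian groups,
Strickland~\cite{st:mec} developed the geometry of equivariant formal
groups and used it to study equivariant Morava $K$-theories and
$E$-theories.  The stable chromatic theory that this points towards is
now largely in place.  There is an analogue of Quillen's
theorem~\cite{ha:ggl}, a classification of thick
ideals~\cite{basa:ses,six:bse,hame:ipi,bhlm:pgs}, and a periodicity
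theorem~\cite{bhlm:pgs}.  This paper is about the unstable theory.  We
ask how much of an equivariant cohomology theory, with its transfers
and its deloopings by representations, can be recovered from the
single $G$-space that represents it in degree zero.

Here is what is known when $G$ is trivial.  Let $T(n)$ be the
telescope of a $v_n$-self map of a finite spectrum of type $n\geq 1$,
and put $T(0)=H\Q$.
\begin{itemize}
 \item[(N1)] There is a functor $\Phi_n$ from pointed spaces to
  $T(n)$-local spectra with $\Phi_n\Omi\simeq L_{T(n)}$.  It preserves
  finite limits and filtered colimits.  This is due to Bousfield and
  Kuhn; see~\cite{bo:tht,ku:gtf}.
 \item[(N2)] Homotopy orbits and homotopy fixed points for a finite
  group agree in the category of $T(n)$-local spectra~\cite{ku:tcp}.
  In particular, homotopy fixed points preserve colimits there.
 \item[(N3)] Let $W$ be a finite $p$-torsion suspension of type $n+1$,
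  and let $P_W$ denote $W$-nullification.  Then $P_W$-equivalences are
  $\Phi_m$-equivalences for $1\leq m\leq n$~\cite[4.6]{bo:tht}.
  Moreover, $P_W$ kills every finite $p$-torsion suspension whose type
  and connectivity are at least those of
  $W$~\cite[Theorem 9.15]{bo:lpu}.
 \item[(N4)] $\Phi_n$ preserves geometric realisations of simplicial
  $d$-connected spaces, for some $d$ depending only on $n$.  It
  exhibits $v_n$-periodic spaces as the algebras for a
  monad~\cite{ehmm:mbk}, namely the free Lie algebra
  monad~\cite{he:lav}.
\end{itemize}

Now let $\CS_G$ be the $\infty$-category of $p$-local genuine
$G$-spectra, and let $\CT_G$ be that of pointed $G$-spaces.  We write
$\phb^H$ for geometric fixed points.  For an abelian group $B$ we
write $\rk(B)$ for the dimension of $B/pB$.

\begin{definition}\label{defn-point}
 A \emph{point} is a pair $(B,n)$, where $B$ is an abelian subgroup of
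 $G$ and $0\leq n<\infty$.  Its \emph{height} is $n$, and its
 \emph{total height} is $n+\rk(B)$.  We say that $(B,n)$ is a
 \emph{specialisation} of $(C,m)$ if $B\leq C$, the quotient $C/B$ is
 a $p$-group, and $n-m\geq\rk(C/B)$.

 Given a conjugation-invariant set $S$ of points, we write $L_S$ for
 the Bousfield localisation of $\CS_G$ whose acyclics are the
 $G$-spectra $X$ with $T(n)\Smash\phb^BX=0$ for all $(B,n)\in S$.
\end{definition}

Up to conjugacy, this is the specialisation relation in the Balmer
spectrum~\cite{six:bse}.  Total height has a simple meaning in terms
of formal groups.  For $n>0$, the equivariant Morava $K$-theory at
$(B,n)$ has equivariant formal group $B^*\times\widehat{C}$, where
$\widehat{C}$ has height $n$~\cite[Section 8]{st:mec}.  The kernel of
multiplication by $p$ on this group has degree $p^{n+\rk(B)}$.

Our main result is as follows.

\begin{theorem}\label{thm-main}
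 For a conjugation-invariant set $S$ of points, the following are
 equivalent.
 \begin{itemize}
  \item[(a)] There is a functor $\Phi\:\CT_G\to\CS_G$ with
   $\Phi\Omi\simeq L_S$.
  \item[(b)] For every $X\in\CS_G$, the counit $\Sgi\Omi X\to X$ has a
   section after applying $L_S$.
  \item[(c)] All points of $S$ have positive height, and whenever one
   point of $S$ is a specialisation of another, the two have the same
   total height.
 \end{itemize}
\end{theorem}

\begin{example}
 Take $G=\Z/p$ and $S=\{(1,n),(G,m)\}$ with $0<m<n$.  An $L_S$-local
 spectrum amounts to a $T(n)$-local spectrum $Y$ with $G$-action, a
 $T(m)$-local spectrum $Y'$, and a gluing map
 $Y'\to L_{T(m)}(Y^{tG})$.  The functors $\Phi_n$ and $\Phi_m$ recover
 $Y$ and $Y'$ from the zeroth $G$-space.  The theorem says that the
 gluing map can be recovered as well if and only if $m=n-1$.  By
 contrast, for the trivial group no two heights can be combined.
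\end{example}

\begin{example}
 Let $G$ have order $p^2$, let $B$ be a subgroup of order $p$, and
 take $S=\{(B,n),(G,n-1)\}$ with $n\geq 2$.  The $L_S$-local category
 depends only on $G/B$.  Nevertheless, $L_S$ factors through $\Omi$
 when $G=(\Z/p)^2$ and does not when $G=\Z/p^2$.
\end{example}

The essential case of the theorem is the set
\[ S_h = \{(B,n) \mid n>0,\; n+\rk(B)=h\}. \]
This pattern of heights is the one found in Lurie's tempered
cohomology~\cite{lu:ec3}.  Related stable localisations are studied
in~\cite{ba:tpo,beca:ppe}.  For $S_h$ we can say much more.

\begin{theorem}\label{thm-layer}
 For each $h\geq 1$ there is a functor
 $\Phi^G_h\:\CT_G\to L_{S_h}\CS_G$ with the following properties.
 \begin{itemize}
  \item[(a)] $\Phi^G_h\Omi\simeq L_{S_h}$, and $\Phi^G_h$ preserves
   finite limits and filtered colimits.
  \item[(b)] For $(B,m)\in S_h$ there is a natural fibre sequence
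   \[ L_{T(m)}\phb^B\Phi^G_h(Z) \to \Phi_m(Z^B) \to
       \lim_{B/H}\Phi_m(Z^H),
   \]
   where the limit is over the orbits $B/H$ with $H\neq B$.
  \item[(c)] Let $\CV$ be obtained from $\CT_G$ by inverting the
   $\Phi^G_h$-equivalences.  Then $\CV$ is presentable, and the
   induced functor $\CV\to L_{S_h}\CS_G$ is monadic.
 \end{itemize}
\end{theorem}

One consequence is an unstable form of Tate blueshift, which can be
stated without any genuine equivariant notions.

\begin{corollary}\label{cor-blueshift}
 Let $Z$ be a pointed space with an action of $G=\Z/p$.  Suppose that
 $Z$ is $W$-null for some finite $p$-torsion suspension $W$ of type
 $n+1$, where $n\geq 2$.  Then there is a natural fibre sequence
 \[ L_{T(n-1)}\bigl((\Phi_nZ)^{tG}\bigr) \to \Phi_{n-1}(Z^{hG}) \to
     (\Phi_{n-1}Z)^{hG}.
 \]
\end{corollary}

\begin{remark}
 Theorem~\ref{thm-main} covers all primes of finite height when $G$ is
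 abelian.  We do not treat primes attached to nonabelian subgroups,
 and we do not identify the monad in Theorem~\ref{thm-layer}(c).  The
 existence statements use the periodicity theorem of Burklund,
 Hausmann, Levy and Meier, quoted as Theorem~\ref{thm-bhlm} below.
 Their preprint in turn cites forthcoming work of Burklund.  The
 implications (a)$\Rightarrow$(b)$\Rightarrow$(c) in
 Theorem~\ref{thm-main} do not depend on it.
\end{remark}

\subsection{Outline of the paper}

\begin{itemize}
 \item In Section~\ref{sec-self} we obtain self maps that are periodic
  exactly on $S_h$, and make them functorial.
 \item In Section~\ref{sec-towers} we show that the resulting towers
  of $G$-spectra desuspend canonically.
 \item In Sections~\ref{sec-functor}, \ref{sec-fixed}
  and~\ref{sec-monad} we prove the three parts of
  Theorem~\ref{thm-layer}.  Corollary~\ref{cor-blueshift} is proved in
  Section~\ref{sec-fixed}.
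 \item In Section~\ref{sec-obstructions} we use equivariant Morava
  $E$-theory to find two obstructions to factoring through $\Omi$.
 \item In Section~\ref{sec-classify} we deduce Theorem~\ref{thm-main}.
\end{itemize}

\subsection{Conventions}

We identify $\CT_G$ with pointed presheaves on the orbit category
$\CO_G$.  We write $\Map$ for mapping spaces, $\map$ for mapping
spectra, $F(X,Y)$ for function objects and $DX$ for duals.  The
functors $\phb^H$ preserve colimits and smash products, are jointly
conservative, and satisfy $\phb^H\Sgi K=\Sgi K^H$.  For a normal
subgroup $N$ we follow~\cite[Section 10]{st:mec} in writing
$\lm^N,\phi^N\:\CS_G\to\CS_{G/N}$ for the Lewis--May and geometric
fixed point functors.  We write $j_N$ for the right adjoint of
$\phi^N$.  Thus $j_N\phi^NX=\tE\CF[N]\Smash X$, where $\CF[N]$ is the
family of subgroups that do not contain $N$.  See~\cite{lms:esh} for
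all this.  The \emph{type function} of a compact $G$-spectrum $X$
sends $H$ to the type of $\phb^HX$, which is $\infty$ if $\phb^HX=0$.

\section{Self maps of constant total height}
\label{sec-self}

Until the end of Section~\ref{sec-monad} we fix $h\geq 1$, and write
$L=L_{S_h}$.  Let $\CA$ be the family of abelian subgroups $B$ with
$\rk(B)<h$.  Put $c(B)=h-\rk(B)$ for $B\in\CA$, and $c(H)=\infty$ for
$H\not\in\CA$.

We need the following special case
of~\cite[Theorems 1.3 and 1.10]{bhlm:pgs}.

\begin{theorem}[Burklund--Hausmann--Levy--Meier]\label{thm-bhlm}
 \leavevmode
 \begin{itemize}
  \item[(a)] A conjugation-invariant function $t$ from subgroups to
   $\N\cup\{\infty\}$ is the type function of a compact $G$-spectrum
   iff $t(H')\leq t(H)+1$ whenever $H'\lhd H$ and $H/H'$ is a cyclic
   $p$-group.  The type function determines the thick ideal that the
   spectrum generates.
  \item[(b)] Let $X$ be compact, with type function $t>0$.  Let $V$ be
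   a virtual complex representation such that
   $\dim_\C V^H=k_H(p^{t(H)}-1)$ for a positive integer $k_H$ whenever
   $t(H)<\infty$.  For each such $H$, and each $H'\lhd H$ with $H/H'$
   cyclic of order $p^s>1$, list the intermediate groups as
   $H=H_0>\dotsb>H_s=H'$, and define recursively
   \[ \kappa_j = k_H+\sum_{0<i<j}l_i, \qquad
      l_j = \kappa_j(p^{t(H)+1}-1)-\dim_\C V^{H_j}.
   \]
   Suppose that in each case either $l_s>0$ and $t(H')\leq t(H)$, or
   $l_s=0$ and $t(H')=t(H)+1$.  Then for some $q\geq 1$ there is a map
   $f\:S^{qV}\Smash X\to X$ such that $\phb^Hf$ is a $v_{t(H)}$-self
   map whenever $t(H)<\infty$.
 \end{itemize}
\end{theorem}

Let $\rho$ be the complex regular representation of $G$, let $\psi^p$
be the Adams operation, and put
\[ V = p^h\rho-\psi^p\rho. \]
For $G=\Z/p$, this is the direction found
in~\cite[Example 9.6]{bhlm:pgs}.

\begin{lemma}\label{lem-V}
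 If $B\in\CA$, then $V|_B$ is an actual representation that contains
 every character of $B$.  Moreover, we have
 $\dim_\C V^B=k_B(p^{c(B)}-1)$, where $k_B=|G/B|\,p^{\rk(B)}$.
\end{lemma}
\begin{proof}
 In $\rho|_B$ each character has multiplicity $|G/B|$.  In
 $\psi^p\rho|_B$ the characters in $pB^*$ have multiplicity
 $|G/B|\,p^{\rk(B)}$, and the others do not occur.  As $\rk(B)<h$,
 both claims follow.
\end{proof}

\begin{proposition}\label{prop-self}
 There is a compact $G$-spectrum $M$ with type function $c$, and a map
 $f\:S^{qV}\Smash M\to M$ with $q\geq 1$ such that $\phb^Bf$ is a
 $v_{c(B)}$-self map for all $B\in\CA$.
\end{proposition}
\begin{proof}
 Passing to a subgroup with cyclic quotient lowers the rank by at most
 one, so $M$ exists.  Now take $H\in\CA$ and a chain $H_0>\dotsb>H_s$
 as in Theorem~\ref{thm-bhlm}(b).  Put $k=k_H$ and $n=c(H)$.  Every
 element of order $p$ in $H$ lies in $H_{s-1}$, so $\rk(H_j)=\rk(H)$
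 for $j<s$.  If $\rk(H_j)=\rk(H)$ and $\kappa_j=p^{j-1}k$, then
 \[ l_j = p^{j-1}k(p^{n+1}-1)-p^jk(p^n-1) = p^{j-1}(p-1)k > 0. \]
 It follows by induction that $\kappa_j=p^{j-1}k$ for
 $1\leq j\leq s$, and that $l_s>0$ if $c(H_s)=n$.  Otherwise we have
 $c(H_s)=n+1$ and $k_{H_s}=p^{s-1}k$, which gives $l_s=0$.
\end{proof}

\begin{definition}
 Let $\CI$ be the thick ideal of compact $G$-spectra with type
 function at least $c$.  Let $\CJ\subseteq\CI$ consist of the
 $L$-acyclic objects, which are those with type function at least
 $c+1$.  Let $\CI_0\subseteq\CI$ consist of the objects that are
 equivalent to finite $G$-CW spectra with cells of type $G/B$ for
 $B\in\CA$.
\end{definition}

By Theorem~\ref{thm-bhlm}(a), the ideal $\CI$ is generated by $M$.
Each $X\in\CI$ satisfies $X\simeq E\CA_+\Smash X$ and is killed by a
power of $p$.  It is therefore a retract of a finite $G$-CW spectrum
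with cells in $\CA$.  We will use more than once the fact that if $X$
is a retract of an object in a full stable subcategory, then
$X\vee\Sg X$ lies in that subcategory~\cite{th:cts}.  In particular,
we may assume that $M\in\CI_0$.

The graded module $K(c(B))_*\phb^BM$ is periodic and finite in each
degree, so its automorphisms have finite order.  After iterating $f$,
we may thus assume that $\phb^Bf$ acts on it by a power of $v_{c(B)}$.
Here we take one $B$ from each conjugacy class in $\CA$, and fix an
identification $\phb^BS^{qV}\simeq S^{d_B}$.  We write $T$ for the
functor $S^{qV}\Smash(-)$.  Lemma~\ref{lem-V} shows that
\begin{equation}\label{eq-gap}
 d_{B'}>d_B>0 \qquad\text{whenever } B'<B\in\CA.
\end{equation}

\begin{definition}\label{defn-D}
 Let $\CD_j$ be the $\infty$-category of pairs $(X,v)$, where
 $X\in\CI_0$ and $v\:T^{p^j}X\to X$, subject to the following
 condition for each chosen $B$.  The map $K(m)_*\phb^Bv$ is nilpotent
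 for $m\neq c(B)$, and it is a power of $v_m$ times a unipotent
 automorphism for $m=c(B)$.  A morphism is a map of $G$-spectra
 together with a homotopy that makes it commute with the self maps.

 Taking $p$-fold iterates gives functors $\CD_j\to\CD_{j+1}$, and we
 put $\CD=\colim_j\CD_j$.
\end{definition}

The condition on $v$ passes to fibres and cofibres, so these
categories are stable.  The next result is a coherent form of the
asymptotic uniqueness of self maps~\cite{hosm:nsh,beca:ppe}.  We adapt
the nonequivariant argument from~\cite{holu:uch}; see
also~\cite[Section 4.2]{ke:tpg}.

\begin{proposition}\label{prop-D}
 The forgetful functor $\CD\to\CI$ is fully faithful, and every object
 of $\CI$ is a retract of one in the image.
\end{proposition}
\begin{proof}
 Take $(X,v),(Y,w)\in\CD_j$, and put $e=p^j$.  The group
 $Q=\bigoplus_{i\geq 0}\pi_*\map(T^{ie}X,Y)$ has commuting operators
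 $\ell(\alpha)=w\circ T^e\alpha$ and $r(\alpha)=\alpha\circ T^{ie}v$.
 The twist map of $S^{qV}\Smash S^{qV}$ is homotopic to the identity,
 because $V$ is complex.  Thus $\ell-r$ is induced by the self map
 $u=1\Smash w-Dv\Smash 1$ of $DX\Smash Y$.

 Definition~\ref{defn-D} shows that $K(m)_*\phb^Bu$ is nilpotent for
 all finite $m$.  The same holds in ordinary homology, because
 $d_B>0$.  By the nilpotence theorem~\cite{hosm:nsh}, each map
 $\phb^Bu$ is nilpotent.  The telescope of $u$ therefore has trivial
 geometric fixed points, so it is zero.  By compactness, $u$ is
 nilpotent.

 There is a fibre sequence
 \[ \map_{\CD_j}((X,v),(Y,w)) \to \map(X,Y)
     \xrightarrow{\ell-r} \map(T^eX,Y).
 \]
 Passing to $\CD_{j+s}$ gives the identity on the middle term.  On the
 homotopy groups of the last term, pasting homotopies gives the
 operator
 \[ \sum_{a+b=p^s-1}\ell^ar^b =
     \sum_{i=1}^{p^s}\binom{p^s}{i}r^{p^s-i}(\ell-r)^{i-1}.
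 \]
 This is zero for large $s$, because both $\ell-r$ and $p$ act
 nilpotently on $Q$.  The last term thus vanishes in the colimit,
 which proves that the functor is fully faithful.  Its image is a
 stable subcategory containing the objects $M\Smash G/H_+$, and these
 generate $\CI$ as a thick subcategory.
\end{proof}

From now on we regard $\CD$ as a full subcategory of $\CI$.

\section{Desuspension of towers}
\label{sec-towers}

For any $\infty$-category $\CC$ we put
$\Tow(\CC)=\colim_N\Fun(\N_{\geq N}^{\mathrm{op}},\CC)$.  The objects
are towers $\{K_k\}$ that are defined for all large $k$.

\begin{definition}
 Let $e$ be a positive integer.  Let $\{K_k\}$ be a sequence of finite
 pointed $G$-complexes whose cells, other than the basepoint, have
 isotropy in $\CA$.  We say that the sequence has \emph{slope} $e$ if
 there is a constant $a$ such that, for all $B\in\CA$ and all large
 $k$, the space $K_k^B$ is $(ked_B-a)$-connected and has dimension at
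 most $ked_B+a$.
\end{definition}

Towers of slope $e$ are closed under finite colimits, up to
equivalence.

\begin{lemma}\label{lem-freudenthal}
 Let $K$ and $K'$ be sequences of slope $e$, and fix $i\geq 0$.  Then
 there is a constant $b$ such that the map
 \[ \Map(K_{k+i},K'_k) \to \Map(\Sgi K_{k+i},\Sgi K'_k) \]
 is $(k-b)$-connected for large $k$.  Here the suspension spectra are
 not localised at $p$.
\end{lemma}
\begin{proof}
 For $B\in\CA$, the tom Dieck splitting gives
 \[ (\Omi\Sgi K'_k)^B \simeq
     \prod_{H\leq B}\Omi\Sgi\bigl((K'_k)^H_{h(B/H)}\bigr).
 \]
 By~\eqref{eq-gap}, the factors with $H<B$ are
 $(ked_B+k-a)$-connected.  We apply the Freudenthal theorem to the
 remaining factor, and find that the map from $(K'_k)^B$ is
 $(ked_B+k-b')$-connected for a constant $b'$.  The cells of type
 $G/B$ in $K_{k+i}$ have dimension at most $ked_B$ plus a constant, so
 the claim follows by induction over cells.
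\end{proof}

\begin{proposition}\label{prop-desuspend}
 The unlocalised functor $\Sgi$ is fully faithful on towers of slope
 $e$ in $\Tow(\CT_G)$.  If $(X,v)\in\CD_j$ and $e=p^j$, then the tower
 \[ X \xleftarrow{v} T^eX \xleftarrow{T^ev} T^{2e}X
     \leftarrow \dotsb
 \]
 lies in the essential image.
\end{proposition}
\begin{proof}
 The space of maps from $K$ to $K'$ is the colimit over $N$ of the
 equalisers of
 \[ \prod_{k\geq N}\Map(K_k,K'_k) \rightrightarrows
     \prod_{k\geq N}\Map(K_{k+1},K'_k).
 \]
 By the lemma, $\Sgi$ induces a map of equalisers whose connectivity
 tends to infinity with $N$.  This proves the first claim.

 Next, consider the finite $G$-spectra $Y$ for which there is a
 sequence $K$ of slope $e$ with $\Sgi K_k\simeq T^{ke}Y$ for large
 $k$.  The lemma shows that this class is closed under cofibres.  It
 contains $\Sg^iG/B_+$ for $i\in\Z$ and $B\in\CA$, because
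 Lemma~\ref{lem-V} allows us to take $K_k=G_+\Smash_BS^{keqV+i}$.  It
 therefore contains $X$.  A further application of the lemma
 desuspends the maps $T^{ke}v$ for large $k$.
\end{proof}

The spectra in this tower are $p$-torsion, so for them localisation at
$p$ makes no difference.

\begin{construction}\label{cons-Theta}
 By the proposition, the functor that sends $(X,v)\in\CD_j$ to its
 tower lifts uniquely to towers of $G$-spaces of slope $p^j$.  The
 functor $\CD_j\to\CD_{j+1}$ corresponds to keeping every $p$'th term
 of a tower.  This operation commutes with $\Sgi$, multiplies the
 slope by $p$, and does not change the associated pro-object.  We thus
 get a functor from $\CD$ to pro-objects in finite pointed
 $G$-complexes.  By Proposition~\ref{prop-D} it extends uniquely over
 retracts, to give a functor
 \[ \Theta\:\CI\to\Pro(\CT_G^{\mathrm{fin}}). \]
 Projection to the zeroth term of the stable tower gives a natural map
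 $\Sgi\Theta(X)\to X$.
\end{construction}

\begin{lemma}\label{lem-Theta}
 The functor $\Theta$ preserves finite colimits and is trivial on
 $\CJ$.
\end{lemma}
\begin{proof}
 The functor to stable towers preserves finite colimits, and so does
 the fully faithful functor $\Sgi$.  The same is therefore true of the
 lift, and finite colimits of towers give colimits of pro-objects.

 Now suppose that $X\in\CJ$.  After replacing $X$ by $X\vee\Sg X$, we
 may assume that $X\in\CD$.  The self map $v$ is then nilpotent on
 every group $K(m)_*\phb^BX$, so it is nilpotent, as in the proof of
 Proposition~\ref{prop-D}.  Lemma~\ref{lem-freudenthal} shows that for
 some $i$ and all large $k$, the map $K_{k+i}\to K_k$ is null.
\end{proof}

\section{The Bousfield--Kuhn functor}
\label{sec-functor}

\begin{construction}\label{cons-Phi}
 Let $Z$ be a pointed $G$-space.  By Lemma~\ref{lem-Theta}, the
 functor $X\mapsto\Map(\Theta(X),Z)$ sends finite colimits in $\CI$ to
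 limits.  It is therefore represented by an object $\Psi(Z)$ of
 $\operatorname{Ind}(\CI)$, which is the localising subcategory of
 $\CS_G$ generated by $\CI$.  We put
 $\Phi(Z)=\Phi^G_h(Z)=L\Psi(Z)$.
\end{construction}

\begin{lemma}\label{lem-telescope}
 For $(X,v)\in\CD_j$ and $Y\in\CS_G$ we have
 $\map(X,LY)\simeq\colim_k\map(T^{ke}X,Y)$, where $e=p^j$.  The
 objects $LX$ for $X\in\CD$ are compact generators of $L\CS_G$.
\end{lemma}
\begin{proof}
 Put $X'=\colim_kD(T^{ke}X)$.  Then $\phb^HX'$ is zero for
 $H\not\in\CA$.  For $B\in\CA$, it is either zero or Bousfield
 equivalent to $T(c(B))$.  Thus $X'\Smash Y=0$ when $Y$ is
 $L$-acyclic.  This lets us replace $Y$ by $LY$ in the colimit.  The
 diagram then becomes constant, because $v$ is an $L$-equivalence.

 The formula shows that $LX$ is compact.  If $\map(X,Y)=0$ for all
 $X\in\CD$ then $DM\Smash Y=0$, which implies that $LY=0$.
\end{proof}

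Let $\Gamma Y\to Y$ be the coreflection onto
$\operatorname{Ind}(\CI)$.  The last sentence of the proof, applied to
the cofibre, shows that this map is an $L$-equivalence.

\begin{proof}[Proof of Theorem~\ref{thm-layer}(a)]
 Take $X\in\CD$, and write $\Theta(X)=\{K_k\}$.  The cofibre of
 $T^{ke}v$ lies in $\CJ$, so Lemma~\ref{lem-Theta} shows that the
 diagram $\map(T^{ke}X,\Psi Z)$ is constant.
 Lemma~\ref{lem-telescope} now gives
 \begin{equation}\label{eq-Phi}
  \Map(X,\Phi Z) \simeq \Map(X,\Psi Z) = \colim_k\Map(K_k,Z).
 \end{equation}
 The $K_k$ are finite and the objects $LX$ are compact generators, so
 $\Phi$ preserves finite limits and filtered colimits.

 For $Y\in\CS_G$ we have maps
 \[ \Map(\Theta X,\Omi Y) = \Map(\Sgi\Theta X,Y) \to
     \Map(\Sgi\Theta X,LY) \leftarrow \Map(X,LY).
 \]
 These are natural in $X\in\CI$ and in $Y$, and they are equivalences
 by Lemma~\ref{lem-telescope}.  Thus $\Psi\Omi Y\simeq\Gamma LY$, and
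 so $\Phi\Omi Y\simeq LY$.
\end{proof}

\section{Geometric fixed points}
\label{sec-fixed}

Fix $m\geq 1$.  Let $N$ be a presheaf of $T(m)$-local spectra on
$\CO_G$.  For a pointed $G$-space $K$, we write $\hom(K,N)$ for the
spectrum of maps to $N$ from the presheaf $G/H\mapsto\Sgi K^H$.  We
also put
\[ \tau_HN = \fib\Bigl(N(G/H)\to\lim_{H/H'}N(G/H')\Bigr), \]
where the limit is over the orbits $H/H'$ with $H'\neq H$.  This has
an action of the Weyl group $WH$.

\begin{lemma}\label{lem-filtration}
 The spectrum $\hom(K,N)$ has a natural finite filtration with
 quotients $\map(\Sgi K^H,\tau_HN)^{hWH}$, one for each conjugacy
 class of subgroups.  The functors $\tau_H$ preserve $T(m)$-local
 colimits.
\end{lemma}
\begin{proof}
 Choose a maximal chain of families
 $\emptyset=\CF_0\subset\CF_1\subset\dotsb$, and let $H_i$ represent
 the conjugacy class $\CF_i\setminus\CF_{i-1}$.  Let $N_i$ be the right
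 Kan extension of the restriction of $N$ to orbits with isotropy in
 $\CF_i$.  The fibre of $N_i\to N_{i-1}$ is right Kan extended from
 $\CF_i$, it vanishes on $\CF_{i-1}$, and its value at $G/H_i$ is
 $\tau_{H_i}N$.  As $H_i$ is maximal in $\CF_i$, a map from $K$ to this
 fibre is the same as a $WH_i$-equivariant map
 $\Sgi K^{H_i}\to\tau_{H_i}N$.  This gives the filtration.

 Now apply this to the group $H$ and the space $E\CP_+$, where $\CP$ is
 the family of proper subgroups.  We see that the limit in the
 definition of $\tau_HN$ is a finite extension of homotopy fixed point
 spectra of the $\tau_{H'}N$ for $H'<H$.  The second claim follows
 from~(N2) by induction on $|H|$.
\end{proof}

For a pointed $G$-space $Z$, let $N_Z$ be the presheaf
$G/H\mapsto\Phi_m(Z^H)$.

\begin{proposition}\label{prop-filtration}
 For $X\in\CI$, the spectrum $L_{T(m)}\map(X,\Phi Z)$ has a finite
 filtration that is natural in $X$ and $Z$.  The quotients are
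 $\map(\phb^HX,\tau_HN_Z)^{hWH}$, where $H$ runs over the conjugacy
 classes with $c(H)=m$.
\end{proposition}
\begin{proof}
 It is enough to treat $X\in\CD$ and then pass to retracts.  We apply
 $\Phi_m$ to~\eqref{eq-Phi}, and use~(N1) to get
 \[ L_{T(m)}\map(X,\Phi Z) \simeq
     L_{T(m)}\colim_k\hom(K_k,N_Z).
 \]
 By Lemma~\ref{lem-filtration} and~(N2), this has a filtration with
 quotients
 \[ \Bigl(L_{T(m)}\colim_k
      \map(\phb^HT^{ke}X,\tau_HN_Z)\Bigr)^{hWH}.
 \]
 If $c(H)=m$ then $\phb^Hv$ is a $T(m)$-equivalence.  The map
 $\Sgi\Theta X\to X$ thus identifies the colimit with
 $\map(\phb^HX,\tau_HN_Z)$.  If $c(H)\neq m$ then the colimit is
 $\phb^HX'\Smash\tau_HN_Z$, with $X'$ as in
 Lemma~\ref{lem-telescope}.  This is $T(m)$-acyclic, because
 $T(n)\Smash T(m)=0$ for $n\neq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-layer}(b)]
 Let $U$ be the reduced regular representation of $B$.  For $X\in\CI$
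 put $X_i=G_+\Smash_B(S^{-iU}\Smash X)$.  The inclusion $S^0\to S^U$
 makes these into a tower in $\CI$.  For every $Y\in\CS_G$ we have
 \[ \colim_i\map(X_i,Y) \simeq \map(\phb^BX,\phb^BY). \]
 We apply the proposition to each $X_i$ and take the $T(m)$-local
 colimit.  If $H$ is not conjugate to $B$, then the maps
 $\phb^HX_{i+1}\to\phb^HX_i$ are null.  By~(N2), the corresponding
 quotient disappears in the colimit.  For $H=B$, the tower $\phb^BX_i$
 is constant with value $WB_+\Smash\phb^BX$.  We obtain a natural
 equivalence
 \[ \map(\phb^BX,L_{T(m)}\phb^B\Phi Z) \simeq
     \map(\phb^BX,\tau_BN_Z).
 \]
 Now take the limit over all maps $X\to S^0$ with $X\in\CI$.  The
 colimit of these spectra $X$ is $\Gamma S^0$, and
 $\phb^B\Gamma S^0\to S^0$ is a $T(m)$-equivalence.  It follows that
 $L_{T(m)}\phb^B\Phi Z\simeq\tau_BN_Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-blueshift}]
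 Take $h=n$, and put $Y=\Phi(F(EG_+,Z))$.  The underlying spectrum of
 $Y$ is $T(n)$-local, so it is $\Phi_nZ$ by
 Theorem~\ref{thm-layer}(b).  This identification respects the action
 of $G$, because Proposition~\ref{prop-filtration} is natural for
 automorphisms of $G_+\Smash X$.  Using Theorem~\ref{thm-layer}(b)
 again, with $B=G$, we see that it will suffice to prove that
 $F(\tE G,Y)=0$.

 For $X\in\CD$, let $Q(X)$ be the colimit of the spaces of
 nonequivariant pointed maps $\Sg K_k\to Z$.  The cofibre of
 $K_{k+1}\to K_k$ has type greater than $n$.  For large $k$ it is
 highly connected, and it is a suspension because it lies in the
 stable range.  By~(N3), the diagram defining $Q(X)$ is eventually
 constant.  Thus~\eqref{eq-Phi} gives
 $\Map(\Sg X,Y)\simeq Q(X)^{hG}$.

 Let $U$ be the reduced regular representation of $G$.  The map
 $X\to X\Smash S^U$ is nonequivariantly null, and so are the
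 corresponding maps of spaces for large $k$.  It follows that
 $\lim_iQ(X\Smash S^{iU})$ is contractible, and so
 $\Map(\Sg X\Smash\tE G,Y)$ is contractible.  As $F(\tE G,Y)$ is
 $L$-local, Lemma~\ref{lem-telescope} shows that it is zero.
\end{proof}

\section{Periodic $G$-spaces}
\label{sec-monad}

We next prove monadicity.  The strategy is that of Eldred, Heuts,
Mathew and Meier~\cite{ehmm:mbk}, with Theorem~\ref{thm-layer}(b) used
to import the unstable facts~(N3) and~(N4).

Put $X=\bigvee_HM\Smash G/H_+\in\CD$.

\begin{lemma}\label{lem-generator}
 For each $i\in\Z$, the object $L\Sg^iX$ generates $L\CS_G$ under
 colimits.  In particular, the functor $\Map(\Sg^iX,-)$ is conservative
 on $L\CS_G$.
\end{lemma}
\begin{proof}
 The objects $L\Sg^jX$ for $j\in\Z$ together generate under colimits.
 For every $k\geq 0$, the spectrum $\Sg^jX$ is $L$-equivalent to
 $\Sg^jT^kX$, which is the same as $(S^{j+kqV}\Smash E\CA_+)\Smash X$.
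 For large $k$, Lemma~\ref{lem-V} shows that the first factor is built
 from cells of dimension at least $i$.  This exhibits $\Sg^jT^kX$ as an
 iterated colimit of retracts of $\Sg^iX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-layer}(c)]
 Write $\Theta(X)=\{K_k\}$, and let $C_k$ be the cofibre of
 $K_{k+1}\to K_k$.  For each $B\in\CA$, choose a finite $p$-torsion
 suspension $W_B$ of type $c(B)+1$.  Choose $d$ such that~(N4) holds
 at all heights up to $h$.  Now choose $k_0$ such that for $k\geq k_0$
 and $B\in\CA$, the space $K_k^B$ is $d$-connected, and $C_k^B$ is at
 least as connected as $W_B$.  Let $P\:\CT_G\to\CN$ be the localisation
 that inverts the maps $\Sg^2K_{k+1}\to\Sg^2K_k$ for $k\geq k_0$.

 We claim that $Z\to PZ$ is always a $\Phi$-equivalence.  By~(N3), the
 space $\Sg C_k^B$ is killed by $P_{W_B}$.  The cofibration
 $\Sg C_k\to\Sg^2K_{k+1}\to\Sg^2K_k$ then shows that the generating
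 maps are $P_{W_B}$-equivalences on $B$-fixed points.  Fixed points
 preserve colimits in $\CT_G$, so $Z^B\to(PZ)^B$ is also a
 $P_{W_B}$-equivalence.  It is thus a $\Phi_m$-equivalence for
 $1\leq m\leq c(B)$.  As $c(H)\geq c(B)$ whenever $H\leq B$, the claim
 follows from Theorem~\ref{thm-layer}(b).

 Put $K=P\Sg^2K_{k_0}$.  For $Z\in\CN$, equation~\eqref{eq-Phi} gives
 \[ \Map(\Sg^2X,\Phi Z) \simeq \Map(K,Z). \]
 Using Lemma~\ref{lem-generator}, we deduce that $\Phi|_\CN$ preserves
 limits.  It is also accessible, so it has a left adjoint.  This sends
 $L\Sg^2X$ to $K$.  It therefore takes values in the full subcategory
 $\CV\subseteq\CN$ generated by $K$ under colimits.

 The category $\CV$ is presentable, and its inclusion in $\CN$ has a
 right adjoint $R$.  The functor $\Map(K,-)$ is conservative on $\CV$,
 and it inverts the counit $RZ\to Z$.  The same two statements
 therefore hold for $\Phi$.  We now have natural $\Phi$-equivalences
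 $Z\to PZ\leftarrow RPZ$, and these identify $\CV$ with the
 localisation of $\CT_G$ at the $\Phi$-equivalences.

 By the Barr--Beck theorem~\cite[Theorem 4.7.3.5]{lu:ha}, it remains to
 show that $\Phi|_\CV$ preserves geometric realisations.  Realisations
 in $\CV$ are obtained by applying $P$ to those in $\CT_G$, so we can
 work with the latter.  If $Z\in\CV$ and $B\in\CA$, then $Z^B$ is
 $d$-connected by our choice of $k_0$.  By~(N4),
 Lemma~\ref{lem-filtration} and Theorem~\ref{thm-layer}(b), each
 functor $L_{T(c(B))}\phb^B\Phi$ preserves realisations of such
 $G$-spaces.  The functors $L_{T(c(B))}\phb^B$ preserve colimits and
 are jointly conservative on $L\CS_G$, so the proof is complete.
\end{proof}

\section{Obstructions from equivariant Morava $E$-theory}
\label{sec-obstructions}

\begin{definition}
 A localisation $L$ of $\CS_G$ has the \emph{splitting property} if
 $Lg$ has a section whenever the map $\Omi g$ of pointed $G$-spaces has
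 a section.
\end{definition}

This is equivalent to condition~(b) of Theorem~\ref{thm-main}.  Indeed,
$\Omi$ of the counit has a section, and the counit factors through any
map $g$ for which $\Omi g$ has a section.

In this section $C$ is a finite abelian group, $(B,n)$ is a
specialisation of $(C,m)$ with $m\geq 1$, and $L$ is the localisation
of $\CS_C$ at these two points.  We then have
\begin{equation}\label{eq-two}
 n-m \;\geq\; \rk(C/B) \;\geq\; \rk(C)-\rk(B).
\end{equation}
We will show that the splitting property forces both inequalities to
be equalities.

Let $E$ be Morava $E$-theory of height $n$.  Given a finite abelian
group $A$ and a subgroup $H$ of $p$-power index, put
\[ E(A,H) = j_HF(E(A/H)_+,E) \in \CS_A. \]
This is the equivariant Morava $E$-theory
of~\cite[Section 11]{st:mec}.  It is a ring spectrum, and it
represents the theory $X\mapsto E^*((\phi^HX)_{h(A/H)})$.  In
particular, it admits no nonzero maps from $X$ if $\phb^HX$ is
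$T(n)$-acyclic.  We need the following known facts;
compare~\cite[Section 3]{six:bse}.

\begin{lemma}\label{lem-E}
 If $1\leq m\leq n-\rk(A/H)$, then $\phb^AE(A,H)$ is not
 $T(m)$-acyclic.  If $H\neq A$, then $\phb^AE(A,H)$ is $T(n)$-acyclic.
\end{lemma}
\begin{proof}
 We may assume that $H=1$.  The ring $E^0BA$ is finite and free over
 $E_0$, and it classifies homomorphisms from $A^*$ to the $p$-divisible
 group $\mathbb{G}$ of $E$.  The spectrum $\phb^AE(A,1)$ is even
 periodic.  Its ring $\pi_0$ is obtained from $E^0BA$ by inverting the
 Euler classes of the nontrivial characters, so it is flat over $E_0$.

 Choose a map from $E_0$ to an algebraically closed field $k$ that
 kills $p,v_1,\dotsc,v_{m-1}$ but not $v_m$.  Then
 $\mathbb{G}(k)\simeq(\Q_p/\Z_p)^{n-m}$, so there is an injection
 $A^*\to\mathbb{G}(k)$.  This shows that
 $v_m^{-1}\pi_0/(p,\dotsc,v_{m-1})\neq 0$, and the first claim follows
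 by flatness.  The second holds because the Euler classes are nilpotent
 modulo the maximal ideal of $E_0$.
\end{proof}

The first obstruction comes from the Kahn--Priddy theorem, proved by
Segal's method~\cite{se:osh}.  The idea of combining that theorem with
a Bousfield--Kuhn functor is due to Clausen and
Mathew~\cite{clma:spt}.

\begin{proposition}\label{prop-first}
 If $L$ has the splitting property, then $n-m=\rk(C/B)$.
\end{proposition}
\begin{proof}
 Put $P=\Z/p$ and $A=C\times P$.  Let $J$ be the fibre of the map
 $\lm^PS_A\to\phi^PS_A=S_C$ of $C$-spectra, where $S_A$ and $S_C$ are
 the sphere spectra.  That map is split by the unit
 $\iota\:S_C\to\lm^PS_A$.  Let $t\:J\to S_C$ be the restriction to $J$
 of the forgetful map $\res\:\lm^PS_A\to S_C$.

 Taking $p$'th smash powers of maps between representation spheres
 gives a pointed $C$-map $\pi\:\Omi S_C\to\Omi\lm^PS_A$.  Its composite
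 with the geometric fixed point map is the identity.  Its composite
 with $\res$ is the map $x\mapsto x^p$.  Thus $\pi-\iota$ lifts to a
 map $\theta\:\Omi S_C\to\Omi J$ with $t\theta(x)=x^p-x$.  The map
 $x\mapsto x^p$ factors through a reduced diagonal, so it becomes
 equivariantly null after looping once.  It follows that
 $\Omi\Sg^{-1}t$ has a section.  The splitting property now gives an
 element $y\in\pi_0^CLJ$ with $t(y)=1$.

 Put $R=E(A,B)$.  The $C$-spectra $\lm^PR$ and $\res^A_CR$ admit no
 nonzero maps from $X$ when $\phb^BX$ is $T(n)$-acyclic, so they are
 $L$-local.  Let $z$ be the image of $y$ in
 $\pi_0^C\lm^PR=E^0B(A/B)$.  This ring is local, and $z$ restricts to
 $1$ in $E^0B(C/B)$, so $z$ is a unit.  On the other hand, the
 composite $J\to\lm^PR\to\phi^PR$ is null, so the ring map
 $\lm^PR\to L\phi^PR$ sends $z$ to zero.  Thus $L\phi^PR=0$, and so the
 spectrum $\phb^AR=\phb^C\phi^PR$ is $T(m)$-acyclic.
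 Lemma~\ref{lem-E} now shows that $m>n-\rk(C/B)-1$.
\end{proof}

The second obstruction has no nonequivariant counterpart.  It arises
because the fixed points of the zeroth space see $\lm^B$ rather than
$\phi^B$.

\begin{proposition}\label{prop-second}
 If $L$ has the splitting property, then $\rk(C/B)=\rk(C)-\rk(B)$.
\end{proposition}
\begin{proof}
 Suppose not, so that the map $B/pB\to C/pC$ has a nonzero kernel.
 Choose a hyperplane in $B/pB$ that does not contain the kernel, and
 let $B'$ be its preimage in $B$.  Then $B'$ has index $p$ in $B$, and
 the two groups have the same image in $C/pC$.  Thus
 $\rk(C/B')=\rk(C/B)\leq n-m$.  Put $R=E(C,B')$.  By
 Lemma~\ref{lem-E}, the spectrum $\phb^BR$ is $T(n)$-acyclic, but
 $\phb^CR$ is not $T(m)$-acyclic.

 We have $\phi^B\Sgi\Omi R=\Sgi\Omi\lm^BR$.  Under this
 identification, $\phi^B$ of the counit $\epsilon$ is the composite
 $\Sgi\Omi\lm^BR\to\lm^BR\to\phi^BR$.  By adjunction, we get a
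 commutative square
 \[ \begin{array}{ccc}
     \Sgi\Omi R & \xrightarrow{\ \epsilon\ } & R \\
     \downarrow & & \downarrow \\
     j_B\lm^BR & \longrightarrow & j_B\phi^BR.
    \end{array}
 \]
 The $C/B$-spectrum $\lm^BR$ is cofree, and its underlying spectrum
 $F(B(B/B')_+,E)$ is $T(n)$-local.  It follows that $j_B\lm^BR$ admits
 no nonzero maps from $X$ when $\phb^BX$ is $T(n)$-acyclic.  In
 particular, it is $L$-local, and every map to it from $LR$ is null.

 As $L\epsilon$ has a section, the square shows that the map
 $LR\to Lj_B\phi^BR$ is null.  However, this map induces an isomorphism
 on the nonzero group $T(m)_*\phb^CR$.  This is a contradiction.
\end{proof}

\section{Classification of localisations}
\label{sec-classify}

\begin{lemma}\label{lem-orthogonal}
 Let $S'$ be a conjugation-invariant set of points, none of which is a
 specialisation of $(C,m)$.  If $Y$ is $L_{S'}$-local, then
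 $T(m)\Smash\phb^CY=0$.
\end{lemma}
\begin{proof}
 For $B\leq C$, put $t(B)=m+\rk(C/B)$ if $C/B$ is a $p$-group, and
 $t(B)=\infty$ otherwise.  By Theorem~\ref{thm-bhlm}(a), which for
 abelian groups is in~\cite{six:bse}, there is a compact $C$-spectrum
 $X_0$ with type function $t$.  The hypothesis on $S'$ says that
 $X=G_+\Smash_CX_0$ is $L_{S'}$-acyclic.  Thus $DX\Smash Y=F(X,Y)=0$.
 As $\phb^CDX$ has type $m$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
 Suppose that~(a) holds.  The counit has a section after applying
 $\Omi$, and we can apply $\Phi$ to this section to get~(b).

 Now suppose that~(b) holds, so $L_S$ has the splitting property.  The
 desuspension of the rational $G$-sphere has contractible zeroth space,
 so it must be $L_S$-acyclic.  Thus $S$ has no points of height zero.

 Next, let $(B,n)\in S$ be a specialisation of $(C,m)\in S$, and let
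 $L$ be the localisation of $\CS_C$ at these two points.  Let $g$ be a
 map of $C$-spectra such that $\Omi g$ has a section.  The coinduced
 map $g'=F_C(G_+,g)$ has the same property, so $L_Sg'$ has a section.
 Restriction to $C$ sends $L_S$-equivalences to $L$-equivalences, so
 $L\res^G_Cg'$ has a section.  By the double coset formula $g$ is a
 retract of $\res^G_Cg'$, so $Lg$ has a section.  Thus $L$ has the
 splitting property.  Propositions~\ref{prop-first}
 and~\ref{prop-second} now give $n+\rk(B)=m+\rk(C)$, which proves~(c).

 Finally, suppose that~(c) holds.  Each subgroup then occurs in $S$
 with at most one height, so $S$ is finite.  It is the disjoint union
 of the sets $S(h)=S\cap S_h$.  By Lemma~\ref{lem-orthogonal}, every
 $L_{S(h)}$-local spectrum is $L_{S(h')}$-acyclic for $h'\neq h$.  The
 map $X\to\prod_hL_{S(h)}X$ is therefore an $L_S$-equivalence, and its
 target is $L_S$-local.  We also have $L_{S(h)}=L_{S(h)}L_{S_h}$.  By
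 Theorem~\ref{thm-layer}(a), the functor
 \[ \Phi = \prod_hL_{S(h)}\Phi^G_h \]
 satisfies $\Phi\Omi\simeq L_S$, which proves~(a).
\end{proof}

\end{document}
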